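\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[On homogeneous Stein manifolds]{On the characterization of homogeneous Stein manifolds by their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Stein manifold with finite fundamental group on which a real Lie group acts transitively by holomorphic transformations. We show that, up to complex conjugation of direct factors, $X$ is the only Stein manifold of dimension at most $\dim X$ whose automorphism group is topologically isomorphic to $\Aut(X)$. This applies to every bounded homogeneous domain. Without homogeneity, the same is shown to hold for all Stein cylinders $B\times\C$ and for all Stein manifolds with a non-trivial holomorphic $SL(2,\C)$-action.
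\end{abstract}

\maketitle

\section{Introduction}

Consider the cylinder $\Delta\times\C$ over the unit disc, with fiber coordinate $z$. For $a,b\in\cO(\Delta)$ the vector fields $b\,\partial_z$ and $az\,\partial_z$ are complete, and their bracket is $ab\,\partial_z$. Thus the ring $\cO(\Delta)$ is visible in the automorphism group of $\Delta\times\C$, and one expects this group to determine the manifold. For a bounded domain no such mechanism is available, since the automorphism group is finite dimensional. In fact the unit ball of $\C^n$ has the same automorphism group as the complement of its closure in $\mathbb{P}^n$. For $n\ge2$ these manifolds are different, but only one of them is Stein.

Here we ask which Stein manifolds $X$ are characterized, among Stein manifolds, by their dimension and by the topological group $\Aut(X)$. Positive answers have been obtained one family at a time. They are known for $\C^n$ (\cite{IsKr}), for the ball (\cite{Isa}), for the product of a ball and a Euclidean space (\cite{BKS}), for $\C^k\times(\C^*)^l$ (\cite{KoSh1}), for polydiscs and products of balls (\cite{KoSh2}, \cite{KoSh3}), and for the bounded symmetric domains of type IV (\cite{HuIs}, \cite{GIL}, \cite{Ian}). These results exploit a large compact subgroup of $\Aut(X)$, or a simple group which is large with respect to $\dim X$. A general homogeneous manifold offers neither. Dotti Miatello (\cite{Dot}) treated the rigidity of bounded homogeneous domains within their own class. On the other hand the characterization fails for general unbounded homogeneous domains (\cite{MuNa}).

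Call $X$ \emph{homogeneous} if a connected real Lie group acts transitively on it by holomorphic transformations. Denote by $\overline X$ the conjugate manifold, which has the same automorphism group as $X$. Our main result is the following (Thm.~\ref{MAIN}).

\medskip\noindent
{\it Let $X$ be a homogeneous Stein manifold with finite fundamental group. Let $Y$ be a Stein manifold with $\dim Y\le\dim X$ such that $\Aut(Y)$ and $\Aut(X)$ are isomorphic as topological groups. Then $X\cong X_1\times X_2$ and $Y\cong X_1\times\overline{X}_2$, where either factor may be a point.}

\medskip
The proof has two parts, which correspond to the two examples above. If $X$ is Kobayashi hyperbolic, then it is a bounded homogeneous domain, and a split solvable group acts simply transitively on it. We show that this group also acts simply transitively on $Y$, and that $Y$ is hyperbolic (Thm.~\ref{BOUNDED}). The tool is the plurisubharmonicity, due to Forstneri\v c (\cite{For}), of the function which measures how far a real flow extends in imaginary time.

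If $X$ is not hyperbolic, then it is a cylinder or it carries a holomorphic $SL(2,\C)$-action (Prop.~\ref{THREE}). In these cases homogeneity is no longer needed (Thm.~\ref{SHEARS}).

\medskip\noindent
{\it Let $X$ be a Stein manifold of dimension at least two which is a product $B\times\C$ or admits a non-trivial holomorphic $SL(2,\C)$-action. For $Y$ as above, every isomorphism $\Aut(X)\to\Aut(Y)$ of topological groups is induced by a biholomorphic or an antibiholomorphic map.}

\medskip
For this we use the shears and overshears of Anders\'en--Lempert theory (cf.~\cite{Var}). Commutative families of shears play a similar role in the characterization of affine algebraic varieties (cf.~\cite{ReSa}). In our setting they are controlled by an estimate for orders of vanishing.

As an application, every bounded symmetric domain is characterized among Stein manifolds by its dimension and its automorphism group. The same holds for the line bundles over the affine quadric studied in \cite{Ian} (Rem.~\ref{EXAMPLES}).

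\section{Complete vector fields}

Here we differentiate an isomorphism of automorphism groups, and we recall the plurisubharmonic functions attached to a flow.

Manifolds are connected, and $\Aut(X)$ carries the compact-open topology. Let $\cV(X)$ be the Fr\'echet Lie algebra of holomorphic vector fields on $X$. We identify such a field $\xi$ with the corresponding real field and denote its local flow by $\varphi^\xi_t$. The field is \emph{complete} if the flow is defined for all real $t$, and \emph{$\C$-complete} if it is defined for all complex $t$. Continuous actions of Lie groups by automorphisms are real analytic. Hence complete fields correspond to continuous one-parameter subgroups of $\Aut(X)$. The Lie algebra of a group acting effectively is regarded as a subalgebra of $\cV(X)$. We write $\|\cdot\|_K$ for the supremum norm on $K$, with respect to a fixed complete hermitian metric.

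Let $\fL(X)$ be the closure in $\cV(X)$ of the real span of the complete fields.

\begin{prop}\label{LIE}
The space $\fL(X)$ is a real Lie algebra. An isomorphism of topological groups $\theta:\Aut(X)\to\Aut(Y)$ induces an isomorphism of topological real Lie algebras $\sigma:\fL(X)\to\fL(Y)$ such that
$$\theta(\varphi^\xi_t)=\varphi_t^{\sigma(\xi)},\qquad \sigma(g_*V)=\theta(g)_*\sigma(V)$$
for $\xi$ complete, $t$ real, $g\in\Aut(X)$ and $V\in\fL(X)$.
\end{prop}

\begin{proof}
The first formula defines $\sigma$ on complete fields, where the second one clearly holds. Let $B'\Subset B$ be small concentric coordinate balls in $Y$. Choose $\varepsilon>0$ so that every holomorphic map $h$ with $|h-\mathrm{id}|\le\varepsilon$ on $B$ satisfies $\|dh-I\|\le1/2$ on $B'$. By continuity of $\theta$ there are a compact set $K_0\subset X$ and $\delta>0$ such that $|\theta(g)-\mathrm{id}|\le\varepsilon$ on $B$ whenever $g$ moves the points of $K_0$ by less than $\delta$. Let $K$ be the closed $\delta$-neighborhood of $K_0$.

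Let $\xi_1,\dots,\xi_r$ be complete fields with $\|\sum\xi_j\|_K<\delta$, and set
$$g_N=\varphi^{\xi_1}_{1/N}\circ\dots\circ\varphi^{\xi_r}_{1/N},\qquad h=\theta(g_N).$$
For large $N$ the map $g_N$ moves the points of $K$ by less than $\delta/N$. Therefore $|h^k-\mathrm{id}|\le\varepsilon$ on $B$ for $k\le N$. Fix $y\in B'$. For large $N$ one has $hy\in B'$, and
$$h^Ny-y=\sum_{k<N}\big(h^k(hy)-h^k(y)\big)$$
differs from $N(hy-y)$ by at most $N|hy-y|/2$. Thus $N|hy-y|\le2\varepsilon$. Letting $N\to\infty$ gives $|\sum\sigma(\xi_j)(y)|\le2\varepsilon$. By rescaling,
$$\Big\|\sum\sigma(\xi_j)\Big\|_{B'}\le C\,\Big\|\sum\xi_j\Big\|_K$$
for all finite families of complete fields. Hence $\sigma$ extends to a well defined, continuous, real linear map $\fL(X)\to\fL(Y)$. The same applies to $\theta^{-1}$.

Finally, if $\xi$ and $\eta$ are complete, then so is $(\varphi^\xi_t)_*\eta$. Differentiating at $t=0$ shows that $[\xi,\eta]\in\fL(X)$ and that $\sigma[\xi,\eta]=[\sigma\xi,\sigma\eta]$. The statement follows by continuity.
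\end{proof}

Let $\xi$ be a complete field on a Stein manifold $Y$. For $y\in Y$ let $-u_\xi(y)\in(0,\infty]$ be the forward life time of the integral curve of $i\xi$ starting at $y$. Then $t\mapsto\varphi^\xi_t(y)$ is defined on the strip $u_{-\xi}(y)<\operatorname{Im}t<-u_\xi(y)$. By \cite[Sect.~2]{For},
\begin{center}
{\it the negative function $u_\xi$ is plurisubharmonic or identically $-\infty$.}
\end{center}
For small real $t$ and $g\in\Aut(Y)$ one has
\begin{equation}\label{TIME}
u_\xi(\varphi^{i\xi}_t(y))=u_\xi(y)+t,\qquad u_{g_*\xi}(gy)=u_\xi(y).
\end{equation}

\begin{lemma}\label{ZERO}
Let a connected Lie group $S$ act effectively on a Stein manifold $Y$. Assume that $\xi\in\fs$ vanishes at $y$ and that $\ad\xi$ has only real eigenvalues. Then $u_\eta(y)=-\infty$ for every $\eta$ in the ideal $\mathfrak i$ of $\fs$ generated by $\xi$.
\end{lemma}

\begin{proof}
Let $M$ be the orbit of $y$ under the local flows of $\hat\fs=\fs+i\fs$. It is a connected, immersed, complex submanifold whose tangent spaces are spanned by $\hat\fs$ (\cite{Nag}). The map $\psi(\zeta)=\varphi_1^\zeta(y)$ is a holomorphic submersion from a small ball in $\hat\fs$ to $M$.

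Since $\xi(y)=0$, one has $\varphi^\xi_t(\psi(\zeta))=\psi(e^{-t\ad\xi}\zeta)$ for small complex $t$. By analytic continuation, $t\mapsto\psi(e^{-it\ad\xi}\zeta)$ is an integral curve of $i\xi$ as long as the argument of $\psi$ stays in the ball. For real $t$ one has $\|e^{-it\ad\xi}\|\le C(1+|t|)^k$ for some $k\ge1$. Consequently there is $c>0$ such that
$$u_{\pm\xi}(\psi(\zeta))\le1-c\,|\zeta|^{-1/k}.$$
The maximum of a plurisubharmonic function on the sphere of radius $r$ is convex in $\log r$, so it cannot decrease this fast as $r\to0$. Hence $u_{\pm\xi}=-\infty$ on an open subset of $M$, and therefore on $M$.

Thus $\xi$ is $\C$-complete on $M$. So are its $S$-conjugates, which span $\mathfrak i$. By a theorem of Palais (\cite[Ch.~IV]{Pal}), a finite dimensional Lie algebra of vector fields which is generated by complete fields consists of complete fields. Applying this to $\mathfrak i+i\mathfrak i$ on $M$ gives the statement.
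\end{proof}

\section{Open orbits}

This section is auxiliary. The first proposition is a plurisubharmonic counterpart of the reduction of a homogeneous manifold by its Kobayashi pseudodistance (cf.~\cite{Gil}, \cite{Win1}). We need two known results.

If a complex manifold carries a bounded, smooth, plurisubharmonic function which is strictly plurisubharmonic near a point, then it is Kobayashi hyperbolic at that point (\cite{Sib}). A homogeneous hyperbolic manifold is biholomorphic to a homogeneous Siegel domain of the second kind, and so to a bounded homogeneous domain (\cite{Nak}). Recall that a Siegel domain is convex and contains no complex line.

\begin{prop}\label{REDUCTION}
Let a connected Lie group $G$ act effectively on a Stein manifold $Y$ with an open orbit $O=G\cdot o$. There is a closed, connected subgroup $Q$, containing the isotropy subgroup $H$ at $o$, with the following properties.

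\noindent{\rm(i)} The quotient $G/Q$ has an invariant complex structure for which the projection $\pi:O\to G/Q$ is holomorphic and $G/Q$ is biholomorphic to a bounded homogeneous domain.

\noindent{\rm(ii)} For $\xi\in\fg$ the function $u_\xi$ is constant on the fibers of $\pi$. If $\xi\in\fq$, then $u_\xi(o)=-\infty$.
\end{prop}

\begin{proof}
Let $\cP$ be the $G$-invariant set of bounded plurisubharmonic functions on $Y$ which are smooth on $O$. Let $v$ be any bounded plurisubharmonic function on $Y$. By upper semicontinuity and the mean value inequality, every point is a Lebesgue point of $v$. Therefore the averages $\int_Gv(gy)\rho(g)\,dg$, which belong to $\cP$, converge to $v(y)$ for all $y\in O$ as the mollifier $\rho$ concentrates at $e$.

The set
$$Q_1=\{\,g\in G\ :\ v(go)=v(o)\ \text{ for all }v\in\cP\,\}$$
is a closed subgroup containing $H$. Let $Q=Q_1^0H$. The fibers of $\pi$ are connected, and their tangent distribution is $\cF=\bigcap_{v\in\cP}\ker dv$. By the above approximation, all bounded plurisubharmonic functions on $Y$ are constant on these fibers. In particular this holds for $e^{u_\xi}$.

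\medskip\noindent
{\it Claim.} If $\xi\in\fg$ and $i\xi(o)\in\cF_o$, then $u_\xi(o)=-\infty$.

\medskip\noindent
{\it Proof.} Let $v=e^{u_\xi}$, and choose a smooth local section $V$ of $\cF$ with $V(o)=i\xi(o)$. In the sense of distributions one has $Vv=0$ and, by \eqref{TIME}, $(i\xi)v=v$. So the real field $W=i\xi-V$ satisfies $Wv=v$ and $W(o)=0$. For the standard mollifier $\rho_\varepsilon$ in a chart centered at $o$,
$$\int v\rho_\varepsilon=-\int\big(v-v(o)\big)\operatorname{div}(\rho_\varepsilon W).$$
Since $W(o)=0$, the divergence is $O(\varepsilon^{-2\dim Y})$. As $o$ is a Lebesgue point, the right hand side tends to $0$ and the left hand side tends to $v(o)$. This proves the claim.

\medskip
Every vector of $\cF_o$ has the form $i\xi(o)$ with $\xi\in\fg$. By the claim, applied to $\pm\xi$, the complex orbit of $\xi$ through $o$ is an entire curve in $Y$. The elements of $\cP$ are constant on this curve, hence $\xi(o)\in\cF_o$. Thus $\cF$ is a complex distribution, and (ii) follows from the claim.

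Let $v\in\cP$, let $V$ be a smooth section of $\cF^{1,0}=\bigcap_{v\in\cP}\ker\partial v$, and let $W$ be any smooth $(1,0)$-field. Since $v$ is constant on the complex fibers, $\partial\bar\partial v(V,\overline V)=0$. By semipositivity, $\partial\bar\partial v(V,\overline W)=0$. As $\partial v(V)=0$, this means that $\partial v([V,\overline W])=0$. Therefore $\cF^{1,0}$ is stable under $\bar\partial$, i.e.\ the fibers form a holomorphic foliation. Since they are connected, local transversals define a complex structure on $G/Q$ for which $\pi$ is holomorphic.

The elements of $\cP$ push down to $G/Q$, where the differentials of finitely many of them, say $v_1,\dots,v_k$, span the cotangent space at the base point. Then $\sum e^{v_j}$ is bounded, plurisubharmonic, and strictly so near this point. By homogeneity and the results quoted above, $G/Q$ is a bounded homogeneous domain. In particular it is simply connected, so $Q$ is connected.
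\end{proof}

\begin{prop}\label{THREE}
Let $X$ be a homogeneous Stein manifold with finite fundamental group. Then $X$ is biholomorphic to a bounded homogeneous domain, or it is biholomorphic to a product $B\times\C$, or it admits a non-trivial holomorphic $SL(2,\C)$-action.
\end{prop}

\begin{proof}
Apply Proposition~\ref{REDUCTION} with $O=Y=X$. Let $D=G/Q$ and let $F$ be the fiber through $o$. The complex Lie algebra $\hat\fg=\fg+i\fg$ defines compatible local actions of a complex Lie group $\widehat G$ on $X$ and on $D$. Choose a complex basis $\xi_1,\dots,\xi_N$ of $\hat\fg$ contained in $\fg$. By (ii), the strip on which the complex flow of $\xi_j$ through $x$ is defined depends only on $\pi(x)$, and it does so lower semicontinuously. Write the elements of $\widehat G$ close to $e$ as products of these flows. It follows that every element of a fixed neighborhood of $e$ is defined on all of $F$ and maps it biholomorphically onto a fiber.

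In particular the fields of the subalgebra $\mathfrak p\subset\hat\fg$ tangent to $F$ are complete on $F$. They generate a connected complex Lie group $L$ acting holomorphically and effectively on $F$. It contains the restriction of $Q$, so it is transitive.

The maps $g\circ l:F\to X$, with $g\in G$ and $l\in L$, form a smooth principal $L$-bundle over $D$. Since $\hat\fg=\fg+\mathfrak p$, every $\gamma\in\widehat G$ close to $e$ restricts on $F$ to such a map. Let $\gamma$ vary in a small complex submanifold complementary to $\mathfrak p$, and translate by $G$. This gives holomorphic local trivializations of $\pi$ whose transition functions are holomorphic maps into $L$. As $D$ is Stein and contractible, Grauert's Oka principle (\cite{Gra}) gives $X\cong D\times F$.

Assume that $F$ is not a point. If $L$ is not solvable, then $SL(2,\C)$ acts non-trivially on $F$. If $L$ is solvable, then the universal covering of $F$ is the quotient of a simply connected, solvable, complex Lie group by a connected complex subgroup. Such a quotient is biholomorphic to $\C^k$. No non-trivial finite group acts freely on $\C^k$, so $F\cong\C^k$.
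\end{proof}

\section{Bounded homogeneous domains}

Here the main result is proved in the hyperbolic case. We first recall some structure theory from \cite{VGP} and \cite[Ch.~2]{PS}.

Let $D$ be a bounded homogeneous domain. Then $\Aut(D)$ is a Lie group, and it contains a split solvable subgroup $S$ which acts simply transitively. For any such $S$, the choice of a base point makes $\fs$ into a normal $j$-algebra. That is, $\fs$ carries an integrable complex structure $j$ and a linear form $\omega$ such that $\omega([jx,y])$ is a $j$-invariant scalar product. Every normal $j$-algebra arises in this way.

One has $\fs=\fa\oplus\fn$, where $\fn=[\fs,\fs]$ is a sum of root spaces of the abelian Cartan subalgebra $\fa$. There is a basis $A_1,\dots,A_r$ of $\fa$, with dual basis $\alpha_1,\dots,\alpha_r$, such that every root has one of the forms $\alpha_k$, $\alpha_k/2$, $(\alpha_l\pm\alpha_k)/2$ with $k<l$. The root space of $\alpha_k$ is spanned by $E_k=-jA_k$, and that of $\alpha_k/2$ is $j$-invariant. The root space of $(\alpha_l-\alpha_k)/2$ is mapped by $j$ onto that of $(\alpha_l+\alpha_k)/2$, according to the formula $jT=-[T,E_k]$. Finally $\omega(E_k)>0$, and one may assume that $\omega$ vanishes on $\fa$ and on the remaining root spaces.

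The next lemma is essentially due to Dotti Miatello (\cite{Dot}). We include a proof in the form needed here.

\begin{lemma}\label{SIGNS}
Assume that a split solvable group $S$ acts holomorphically and simply transitively on two bounded domains $D$ and $D'$. Then $D\cong D_1\times D_2$ and $D'\cong D_1\times\overline D_2$.
\end{lemma}

\begin{proof}
Let $j$ and $j'$ be the two structures on $\fs$. Cartan subalgebras of $\fs$ are conjugate, so after changing a base point we may assume that $\fa=\fa'$. If $\lambda\in\fs^*$ has an open coadjoint orbit, define $A_\lambda\in\fs$ by $\lambda([A_\lambda,\cdot\,])=\lambda$. The class of $A_\lambda$ modulo $\fn$ is a rational function of $\lambda$ which is constant on open orbits, hence it is constant. Taking $\lambda=\omega,\omega'$ shows that $A:=\sum A_k=\sum A'_k$. The $\alpha_k$ are the vertices of the convex hull of the roots taking the value $1$ at $A$. So, after renumbering, $A_k'=A_k$. After conjugating by an element of $\exp\fa$ one also has $E'_k=\epsilon_kE_k$ with $\epsilon_k=\pm1$.

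Let $T\ne0$ be a root vector for $(\alpha_l-\alpha_k)/2$. Then $j'T=\epsilon_kjT$. Moreover $[jT,T]$ is a positive multiple of $E_l$, and $[j'T,T]$ is a positive multiple of $E'_l$. Thus $\epsilon_k=\epsilon_l$. It follows that the signs $\epsilon_k$ split $\fs$ into two $j$-invariant ideals, and $D\cong D_1\times D_2$ accordingly. After replacing $D_2$ by $\overline D_2$ we may assume that all $\epsilon_k=1$. Then $j=j'$ on $\fs_0\oplus\fs_1$, where $\fs_t$ denotes the $t$-eigenspace of $\ad A$.

By integrability, the restrictions of $j$ and $j'$ to $\fs_{1/2}$ commute with $\ad\fs_0$ and preserve the bracket $\fs_{1/2}\times\fs_{1/2}\to\fs_1$. The same is then true for $R=-jj'$. Since $\omega([jx,Ry])=\omega([j'x,y])$, the operator $R$ is self-adjoint and positive. So $R^{1/2}$ also commutes with $\ad\fs_0$ and preserves the bracket. Extended by the identity on $\fs_0\oplus\fs_1$, it is an automorphism of $\fs$. From $Rj=jR^{-1}$ one obtains $R^{-1/2}jR^{1/2}=jR=j'$, and the statement follows.
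\end{proof}

\begin{theorem}\label{BOUNDED}
Let $D$ be a bounded homogeneous domain and let $Y$ be a Stein manifold with $\dim Y\le\dim D$. If $\Aut(Y)$ and $\Aut(D)$ are isomorphic as topological groups, then $D\cong D_1\times D_2$ and $Y\cong D_1\times\overline D_2$.
\end{theorem}

\begin{proof}
We may assume that $\dim D>0$. Use the isomorphism to identify the Lie algebra $\fg$ of complete fields on $D$ with the set of complete fields on $Y$. Let $S$ be as above.

\medskip\noindent
{\it Claim.} The algebra $\fs$ has only finitely many one-dimensional ideals $\mathbb{R}e_1,\dots,\mathbb{R}e_p$, and no $e_k$ is $\C$-complete on $Y$.

\medskip\noindent
{\it Proof.} Let $\mathcal K$ be the Bergman kernel of $D$ on the diagonal. For a field $\xi=\sum\xi_k\partial_k\in\fg$ on $D$ set
$$h_\xi=\sum\big(\partial_k\xi_k+\xi_k\,\partial_k\log\mathcal K\big).$$
By invariance of the Bergman volume form, $h_\xi$ is purely imaginary and $h_{g_*\xi}\circ g=h_\xi$ for $g\in\Aut(D)$. Moreover $\bar\partial h_\xi$ is the contraction of $\xi$ with the Bergman form, so $h_\xi\equiv0$ only if $\xi=0$.

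Fix $d\in D$. If $\xi$ is a common eigenvector of $S$ in $\fg$ and $h_\xi(d)=0$, then $h_\xi\equiv0$ by transitivity. Therefore every common eigenspace of $S$ in $\fg$ has real dimension one. This gives the first assertion. If $e_k$ were $\C$-complete on $Y$, then the field $ie_k$ on $Y$ would be a second, independent element of the same eigenspace. This proves the claim.

\medskip
Let $N\subset Y$ be the closed set of points at which some non-zero element of $\fs$ vanishes. Since $\fs$ is split solvable, each of its non-zero ideals contains some $e_k$. Hence, by Lemma~\ref{ZERO},
$$N\subset\bigcup_k\{\,u_{e_k}=u_{-e_k}=-\infty\,\}.$$
By the claim this set is pluripolar. Thus $O=Y\setminus N$ is dense and connected. The orbits in $O$ have real dimension $2\dim D$. Therefore $\dim Y=\dim D$, and $O$ is a single open $S$-orbit.

Apply Proposition~\ref{REDUCTION} to $S$ and $O$. The group $Q$ acts on $\fs/\fq$ by isometries of the Bergman metric of $S/Q$. It also acts by triangular matrices with positive eigenvalues, so it acts trivially. Hence $\fq$ is an ideal. If $\fq\neq0$, it contains some $e_k$. Then $u_{\pm e_k}\equiv-\infty$ on $O$ by (ii) and \eqref{TIME}, so that $e_k$ is $\C$-complete on $Y$. This contradicts the claim. Consequently $Q$ is trivial, $S$ acts simply transitively on $O$, and there is a biholomorphism $\Psi:O\to\Omega$ onto a Siegel domain.

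Let $\ell$ be a complex affine function with $\operatorname{Re}\ell>0$ on $\Omega$. Closed pluripolar sets are removable for bounded holomorphic functions. Therefore $\ell\circ\Psi$ extends holomorphically to $Y$, with positive real part by the maximum principle. Since $\Omega$ is convex and contains no complex line, these $\ell$ span all affine functions, and $\Omega$ is the intersection of the half-spaces $\{\operatorname{Re}\ell>0\}$. So $\Psi$ extends to a holomorphic map $Y\to\Omega$. Composing it with the inverse $\Omega\to O$ gives a map $Y\to O$ which is the identity on a dense set. Hence $Y=O$, and Lemma~\ref{SIGNS} completes the proof.
\end{proof}

\section{Cylinders and $SL(2,\C)$-manifolds}

In this section $X$ is a Stein manifold of dimension $n\ge2$ of one of the following types.

\smallskip\noindent
(C) One has $X=B\times\C$. Then we set $\xi=\partial_z$, and we let $U=S^1$ rotate the fiber coordinate $z$.

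\smallskip\noindent
(S) The group $SL(2,\C)$ acts holomorphically and non-trivially on $X$. Then $\xi$ is the generator of the upper triangular unipotent subgroup, and $U=SU(2)$.

\smallskip
Let $A\subset\cO(X)$ be the kernel of $\xi$, and let $P\subset\cO(X)$ be the algebra of $U$-finite functions. By the Peter--Weyl theorem, $P$ is dense in $\cO(X)$ and the $U$-finite fields are dense in $\fL(X)$. The field $\xi$ acts locally nilpotently on $U$-finite functions and fields.

In case (C) set $f=z$ and $c=1$. In case (S) let $c$ be a highest weight vector of a non-trivial irreducible submodule of $P$, and choose $f$ in this submodule with $\xi f=c$. In both cases $\xi f=c\in A$. For $a\in A$ the shear $a\xi$ and the overshear $af\xi$ are $\C$-complete, since they are affine on each orbit of $\xi$. For $a,b\in A$ one has
\begin{equation}\label{BRACKETS}
[a\xi,b\xi]=0,\qquad[af\xi,bf\xi]=0,\qquad[af\xi,b\xi]=-abc\,\xi.
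\end{equation}
The flow of $\xi$ identifies $X_c=\{c\ne0\}$ with $B\times\C$, where $B=\{f=0,\ c\neq0\}$. The fiber coordinate is $z=f/c$, and $\xi=\partial_z$.

\begin{lemma}\label{COORD}
{\rm(i)} The function $f$ and the elements of $A$ separate the points of $X_c$ and give local coordinates there.

\noindent{\rm(ii)} There are a Stein space $Z$ and a holomorphic map $X\to Z$ which identifies $\cO(Z)$ with $A$ and maps $B$ biholomorphically onto $\{c\ne0\}\subset Z$.
\end{lemma}

\begin{proof}
(i) If $\xi^{k+1}p=0$, then $c^kp-f^k\,\xi^kp/k!$ is annihilated by $\xi^k$. By induction $P\subset A[f,1/c]$. Since $P$ is dense and $X$ is Stein, the statement follows.

(ii) In case (C) take $Z=B$. In case (S) let $Z$ be the categorical quotient of $X\times\C^2$ by $SL(2,\C)$. By \cite{Sno} this is a normal Stein space, the quotient map is surjective, and $\cO(Z)$ is the algebra of invariant functions. Let $e\in\C^2$ be the first basis vector. For $a\in A$ the invariant function $(x,ge)\mapsto a(g^{-1}x)$ extends to $X\times\C^2$ by Hartogs' theorem. So restriction to $X\times\{e\}$ is an isomorphism of Fr\'echet algebras $\cO(Z)\to A$.

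The extension of $c$ is homogeneous of positive degree on $\C^2$, hence it vanishes on $X\times\{0\}$. Therefore every point of $Z$ with $c\ne0$ is the image of a point of $X_c\times\{e\}$, and so of a point of $B\times\{e\}$. The latter is unique by (i). A holomorphic bijection from a manifold onto a connected normal space is biholomorphic.
\end{proof}

From now on $Y$ is a Stein manifold of dimension $m\le n$, and $\theta:\Aut(X)\to\Aut(Y)$ is an isomorphism of topological groups. Let $\sigma$ be as in Proposition~\ref{LIE} and set $\eta=\sigma(\xi)$. The continuity of both $\sigma$ and $\sigma^{-1}$ gives the following estimate.

\begin{lemma}\label{JETS}
For every $y\in Y$ there is $\varepsilon>0$ such that, for large $N$, the $N$-jets at $y$ of the fields in $\sigma(A\xi)$ form a real vector space of dimension at least $\varepsilon N^{n-1}$.
\end{lemma}

\begin{proof}
Choose $w=(w_1,\dots,w_{n-1})\in A^{n-1}$ and a compact set $K_0\subset X_c$ such that $w(K_0)$ contains a ball. Let $\mathcal E_k$ be the space of fields $p(w)\xi$, where $p$ is a polynomial of degree at most $k$, with $k\geq1$. By Bernstein's inequality, for every compact $K\subset X$ there is $C_K$ such that $\|V\|_K\le C_K^k\|V\|_{K_0}$ for $V\in\mathcal E_k$.

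Since $\sigma^{-1}$ is continuous, $\|V\|_{K_0}\le C\|\sigma V\|_{K_1}$ for some compact $K_1\subset Y$. Apply the Schwarz lemma at $y$, and then the three circles theorem along chains of balls. One obtains a compact set $K_2\subset Y$ and $\rho<1$ such that $\|W\|_{K_1}\le C\rho^N\|W\|_{K_2}$ for every $W\in\cV(Y)$ vanishing to order $N$ at $y$. Since $\sigma$ is continuous, $\|\sigma V\|_{K_2}\le C\|V\|_K$ for some compact $K\subset X$.

Hence, if $V\in\mathcal E_k$ and $\sigma V$ vanishes to order $N$ at $y$, then
$$\|V\|_{K_0}\le C^3\rho^NC_K^k\|V\|_{K_0}.$$
For $V\ne0$ this gives $N\le C'k$. So $\mathcal E_k$ injects into the space of jets of order $C'k$. As $\dim\mathcal E_k\ge k^{n-1}/(n-1)!$, the statement follows.
\end{proof}

\begin{prop}\label{RING}
One has $m=n$. After possibly replacing $Y$ by $\overline Y$, there are a continuous, injective homomorphism of $\C$-algebras $\tau:A\to\cO(Y)$ and a meromorphic function $\mu$ on $Y$, holomorphic where $\eta\ne0$, such that for $a\in A$
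$$\sigma(a\xi)=\tau(a)\eta,\qquad\sigma(af\xi)=\tau(a)\mu\,\eta,\qquad\eta\,\tau(a)=0,\qquad\eta\mu=\tau(c).$$
\end{prop}

\begin{proof}
Let $d\ge1$ be the maximal dimension of the complex span of the values of $\sigma(A\xi)$ at a point. These fields commute. So near a point where the maximum is attained there are coordinates $(s,t)\in\C^{m-d}\times\C^d$ in which all of them are combinations of the $\partial_{t_j}$ with coefficients depending only on $s$. Their $N$-jets then span a space of dimension $O(N^{m-d})$. Lemma~\ref{JETS} forces $m=n$ and $d=1$. Therefore $\sigma(a\xi)=\tau(a)\eta$, where $\tau$ is real linear and injective, $\tau(1)=1$, and $\tau(a)$ is a meromorphic function annihilated by $\eta$.

Work in a chart $(s,t)\in\C^{n-1}\times\C$ in which $\eta=\partial_t$. No non-zero linear differential operator in $s$ with holomorphic coefficients annihilates $\tau(A)$. Indeed, at a point where its principal symbol is non-zero, the $N$-jets of its solutions span a space of dimension $O(N^{n-2})$, contradicting Lemma~\ref{JETS}.

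By \eqref{BRACKETS} one has $[\sigma(af\xi),\partial_t]=-\tau(ac)\partial_t$. Hence $\sigma(af\xi)=R_a+\mu_a\partial_t$, where $R_a$ is a vector field in the variables $s$ alone and $\partial_t\mu_a=\tau(ac)$. Then the last relation in \eqref{BRACKETS} reads
$$\tau(abc)=L_a\,\tau(b),\qquad\text{where}\quad L_a=\tau(ac)-R_a.$$
It follows that $L_a^2-L_{a^2c}$ annihilates $\tau(A)$, so this operator is zero. Its second order part shows that $R_a=0$.

Thus $\tau(abc)=\tau(ac)\tau(b)$. Taking $a=1$ gives $\tau(bc)=\tau(c)\tau(b)$ for all $b$. Consequently $\tau(c)\tau(ab)=\tau(c)\tau(a)\tau(b)$, and $\tau$ is multiplicative. In particular $\tau(i)=\pm i$. After possibly passing to $\overline Y$, the map $\tau$ is $\C$-linear. Since $\tau(a)^k\eta=\sigma(a^k\xi)$ is holomorphic for all $k$, the function $\tau(a)$ has no poles. The continuity of $\tau$ follows from that of $\sigma$ and the closed graph theorem.

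Finally set $\mu=\mu_1$. The relation $[af\xi,f\xi]=0$ gives $\mu_a\tau(c)=\mu\,\tau(ac)$, that is, $\mu_a=\tau(a)\mu$.
\end{proof}

We keep this choice of the complex structure on $Y$. Continuous homomorphisms between the algebras of holomorphic functions of Stein spaces are induced by holomorphic maps (\cite{Fors}). So $\tau=\beta^*$ for a holomorphic map $\beta:Y\to Z$. On the connected open set $Y_0=\{\eta\ne0,\ \tau(c)\ne0\}$ define
$$\Phi=\big(\beta,\ \mu/\tau(c)\big):Y_0\longrightarrow B\times\C=X_c.$$
Then $a\circ\Phi=\tau(a)$ and $f\circ\Phi=\mu$. By Lemma~\ref{JETS} the generic rank of $\beta$ is $n-1$. Since $d\Phi$ maps $\eta$ to $\partial_z$, the generic rank of $\Phi$ is $n$. By construction, $\Phi$ relates $\sigma(V)$ to $V$ for all $V\in A\xi+Af\xi$. Next we show that this determines $\sigma$ completely.

\begin{lemma}\label{RIGID}
One has $d\Phi\circ\sigma(V)=V\circ\Phi$ for every $V\in\fL(X)$.
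\end{lemma}

\begin{proof}
It is enough to prove this on a small open set on which $\Phi$ is biholomorphic. On its image set $\delta(V)=\Phi_*\sigma(V)-V$. The map $\delta$ is real linear and continuous. It vanishes on $A\xi+Af\xi$, and it commutes with $\ad W$ for every $W$ in this subalgebra.

Say that a field on $B\times\C$ has weight $k$ if it has the form
$$V_k=z^kH+z^{k+1}\phi\,\partial_z.$$
Here $k\geq-1$, $H$ is a field on $B$ (zero if $k=-1$) and $\phi$ is a function on $B$. Let $F_k$ consist of those elements of $\fL(X)$ which on $X_c$ are sums of fields of weight at most $k$, and let $F_{-2}=0$. Every $U$-finite element of $\fL(X)$ is polynomial in $z$, so $\bigcup F_k$ is dense. We show by induction that $\delta$ vanishes on $F_k$.

Let $V\in F_k$. For $a\in A$ one has $[a\xi,V]\in F_{k-1}$, so by induction $\delta(V)$ commutes with $A\xi$. By Lemma~\ref{COORD}\,(i) this implies that $\delta(V)=\psi\,\partial_z$, with $\psi$ independent of $z$.

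For $b\in cA$ let $T_b=\ad(bz\partial_z)$, and note that $bz\partial_z\in Af\xi$. One computes
$$T_bV_k=kb\,V_k-H(b)\,z^{k+1}\partial_z,\qquad\text{whence}\qquad T_b^2V_k=k\,T_{b^2}V_k.$$
Thus $T_c^2-kT_{c^2}$ maps $F_k$ into $F_{k-1}$, and
$$0=(T_c^2-kT_{c^2})\,\delta(V)=(1+k)\,c^2\psi\,\partial_z.$$
For $k\ge0$ this gives $\delta(V)=0$. For $k=-1$ one has $V(f)\in A$ and $T_cV=-V(f)\xi\in A\xi$. Hence $0=T_c\,\delta(V)=-c\psi\,\partial_z$, and again $\delta(V)=0$.
\end{proof}

\begin{theorem}\label{SHEARS}
Let $X$ be a Stein manifold of dimension $n\ge2$ which is a product $B\times\C$ or admits a non-trivial holomorphic $SL(2,\C)$-action. Let $Y$ be a Stein manifold with $\dim Y\le n$, and let $\theta:\Aut(X)\to\Aut(Y)$ be an isomorphism of topological groups. Then there is a biholomorphic or antibiholomorphic map $\Phi:Y\to X$ such that $\theta(g)=\Phi^{-1}\circ g\circ\Phi$ for all $g\in\Aut(X)$.
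\end{theorem}

\begin{proof}
We show that the map $\Phi$ constructed above extends to a biholomorphism $Y\to X$.

First consider case (S). By Lemma~\ref{RIGID} the map $\sigma$ is $\C$-linear on $\mathfrak{sl}(2,\C)$. So $SL(2,\C)$ acts holomorphically on $Y$ via $\theta$. Every $p\in P$ is a sum of iterated derivatives, along $\mathfrak{sl}(2,\C)$, of highest weight vectors, and these lie in $A$. By Lemma~\ref{RIGID} the function $p\circ\Phi$ therefore extends holomorphically to $Y$. This extends $\tau$ to an equivariant homomorphism $P\to\cO(Y)$.

To see that this extension is continuous, let $K'\subset Y$ be compact and $U$-invariant. Choose a compact, $U$-invariant set $K\subset X$ such that $\|\tau(a)\|_{K'}\le C\|a\|_K$ for $a\in A$. If $p$ lies in the isotypic component of highest weight $k$, then by Schur's lemma
$$p=(k+1)\int_Ug^{-1}\cdot\Pi_k(g\cdot p)\,dg.$$
Here $\Pi_k$ is the projection onto the weight $k$. It is an average over the maximal torus of $U$, and it maps this component into $A$. Hence $\|\tau(p)\|_{K'}\le C(k+1)\|p\|_K$. The projection of $P$ onto the same component has norm at most $(k+1)^2$ with respect to $\|\cdot\|_K$. So if $p\in P$ involves only highest weights up to $k$, then
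$$\|\tau(p)\|_{K'}\le C(k+1)^4\|p\|_K.$$
Apply this to $p^r$, which involves highest weights up to $rk$, take $r$-th roots and let $r\to\infty$. One obtains $\|\tau(p)\|_{K'}\le\|p\|_K$. Therefore $\tau$ extends continuously to $\cO(X)$, and $\Phi$ extends to a holomorphic map $Y\to X$.

Now $Y$ is also of type (S) and has dimension $n$. So the same construction applies to $\theta^{-1}$, with $\eta$ in place of $\xi$. Since $\sigma(i\xi)=i\eta$, no further conjugation occurs. We obtain a continuous, equivariant homomorphism $\tau':\cO(Y)\to\cO(X)$ with $\sigma^{-1}(a'\eta)=\tau'(a')\xi$ whenever $\eta a'=0$. Then $\tau'\circ\tau$ is the identity on $A$, hence on $P$ by equivariance, and on $\cO(X)$ by density. By symmetry $\tau\circ\tau'$ is the identity as well. Thus $\Phi$ is biholomorphic.

Next consider case (C), where $Y_0=\{\eta\ne0\}$. Via $\theta$, the fiberwise $\C^*$-action on $X$ gives a holomorphic $\C^*$-action on $Y$ with generator $\mu\eta$. The field $\eta$ is $\C$-complete, and $\mu$ maps each of its orbits in $Y_0$ biholomorphically onto $\C$. A holomorphic function of weight $k$ restricts on such an orbit to a multiple of $\mu^k$. So only weights $k\ge0$ occur in $\cO(Y)$. By embedding $Y$ as a closed submanifold of some $\C^N$, one sees that the action extends to a holomorphic map $\C\times Y\to Y$. Then $y\mapsto0\cdot y$ is a retraction onto the fixed point set $B'$, which is therefore a connected submanifold.

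At the points of $Y_0\cap\{\mu=0\}\subset B'$ the isotropy representation contains the weight one. By connectedness the same holds at any $y_1\in B'$. Extend a non-zero tangent vector of weight one at $y_1$ to a holomorphic field on $Y$, and take the appropriate Fourier component under $S^1$. This gives $W\in\cV(Y)$ with $W(y_1)\ne0$ and $[\mu\eta,W]=-W$. The last relation means that
$$\lambda\cdot\varphi^W_t(y)=\varphi^W_{\lambda t}(\lambda\cdot y)\qquad\text{for }\lambda\in\C^*.$$
The points $\lambda\cdot y$ with $|\lambda|\le1$ form a compact set, on which the flow of $W$ is defined for $|t|<\varepsilon$, say. So at $y$ it is defined for $|t|<\varepsilon/|\lambda|$. Letting $\lambda\to0$ shows that $W$ is complete. Then $V=\sigma^{-1}(W)$ satisfies $[z\partial_z,V]=-V$, which forces $V=a\xi$ with $a\in A$. Hence $W=\tau(a)\eta$, and $\eta(y_1)\ne0$.

The zero set of $\eta$ is closed and $\C^*$-invariant, and we have just seen that it does not meet $B'$. Therefore it is empty. It follows that $Y=Y_0\cong B'\times\C$, with fiber coordinate $\mu$ and $\eta=\partial_\mu$. Applying Proposition~\ref{RING} to $\theta^{-1}$ as before shows that $\tau:\cO(B)\to\cO(B')$ is an isomorphism. Thus $\Phi$ is biholomorphic.

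In both cases identify $Y$ with $X$ via $\Phi$. Then $\sigma$ is the identity by Lemma~\ref{RIGID}. By Proposition~\ref{LIE}, the automorphism $g^{-1}\theta(g)$ preserves the fields $\xi$, $a\xi$ and $f\xi$. So it preserves the functions $a\in A$ and $f$, and it is the identity by Lemma~\ref{COORD}\,(i).
\end{proof}

\section{A characterization}

The main result now follows from the two previous sections.

\begin{theorem}\label{MAIN}
Let $X$ be a homogeneous Stein manifold with finite fundamental group. Let $Y$ be a Stein manifold with $\dim Y\le\dim X$ such that $\Aut(Y)$ and $\Aut(X)$ are isomorphic as topological groups.

\noindent{\rm(i)} If $X$ is Kobayashi hyperbolic, then $X\cong X_1\times X_2$ and $Y\cong X_1\times\overline X_2$, where either factor may be a point.

\noindent{\rm(ii)} Otherwise $Y$ is biholomorphic to $X$ or to $\overline X$.
\end{theorem}

\begin{proof}
If $X$ is hyperbolic, then it is a bounded homogeneous domain and Theorem~\ref{BOUNDED} applies. If $X$ is not hyperbolic and $\dim X\ge2$, then Theorem~\ref{SHEARS} applies by Proposition~\ref{THREE}. In the remaining case $X=\C$, which is the only non-compact Riemann surface with a four-dimensional automorphism group.
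\end{proof}

\begin{remark}\label{EXAMPLES}
The direct factors of a bounded symmetric domain are symmetric, and each is biholomorphic to its conjugate. So if $X$ is a bounded symmetric domain, or the product of such a domain with $\C^k$, then $Y\cong X$. For the three-dimensional domain of type IV this is Theorem~6.2 of \cite{Ian}. Likewise, Theorem~\ref{SHEARS} gives $Y\cong X$ when $X$ is a homogeneous line bundle over the affine quadric $SL(2,\C)/\C^*$, or the complement of its zero section. Indeed, these affine varieties are defined over $\mathbb{R}$.
\end{remark}

\begin{remark}
Neither assumption on $Y$ can be dropped when $X$ is the ball. For the Stein condition this is shown by the complement of the closed ball in $\mathbb{P}^n$ (cf.~\cite[Thm.~1.1]{HuIs}). For the bound on the dimension, recall that every connected Lie group is the automorphism group of a Stein manifold on which it acts freely (\cite{Win2}). Annuli of different moduli show that homogeneity cannot simply be omitted.
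\end{remark}

\begin{remark}
The finiteness of the fundamental group is only used at the end of the proof of Proposition~\ref{THREE}, when the group $L$ is solvable. Theorem~\ref{MAIN} therefore also holds whenever $L$ is not solvable. We do not know whether it holds in general when the factor $F$ is a solvmanifold with infinite fundamental group. For the manifolds $\C^k\times(\C^*)^l$ see \cite{KoSh1}.
\end{remark}

\end{document}
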